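\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\vr}{\operatorname{vr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Span}{\operatorname{span}}

\title{Deterministic and Space-Optimal Parameterized\\ Streaming Algorithms for Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on $n$ vertices is given as a stream of edge insertions and deletions. After one pass we must return a vertex cover of size at most $k$, or report that there is none. Chitnis, Cormode, Hajiaghayi and Monemizadeh gave a randomized $\tilde O(k^2)$-space algorithm under the promise that such a cover exists at all times, and later work removed the promise. These algorithms use randomness, and their space exceeds the lower bound by a polylogarithmic factor. We show that each of these two costs can be avoided.
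\begin{itemize}
\item There is an explicit \emph{deterministic} algorithm that needs no promise, uses $\tilde O(k^2)$ bits and $\tilde O(1)$ worst-case update time, and extracts a kernel in time $\poly(k,\log n)$. To our knowledge, the best previous deterministic bound was $\tilde O(nk)$.
\item The randomized space complexity is $\Theta(k^2+k\log n)$ bits for all $1\le k\le n/6$, with or without deletions.
\item The deterministic space complexity is $\Theta(k^2\log(n/k))$ bits when $k$ is constant or $\sqrt n\le k\le n/6$. In between, we determine it up to a factor $O(\min\{k,\log n\})$.
\end{itemize}
\end{abstract}

\section{Introduction}

A dynamic graph stream describes a graph by a sequence of edge insertions and deletions. An algorithm reads the sequence once and keeps a small summary, from which it must answer a question about the graph. Exact optimization usually requires a summary as large as the graph. Chitnis, Cormode, Hajiaghayi and Monemizadeh~\cite{CCHM} proposed to measure the summary against the size $k$ of the solution instead.

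Their main theorem finds a vertex cover of size at most $k$ in randomized space $\tilde O(k^2)$, provided that every intermediate graph has such a cover.\footnote{$\tilde O(\cdot)$ hides a factor $\log^{O(1)}n$. Logarithms are to base two.} Without this promise they used space $\tilde O(nk)$, which they conjectured to be necessary. Chitnis, Cormode, Esfandiari, Hajiaghayi, McGregor, Monemizadeh and Vorotnikova~\cite{CCE} refuted the conjecture with a randomized algorithm that succeeds with probability $1-1/\poly(k)$. It uses $O(k^2\log^4n)$ bits (see~\cite{NS} for this count), against a lower bound of $\Omega(k^2)$.

Both $\tilde O(k^2)$ algorithms sample edges and solve the problem on the sampled subgraph. This approach cannot be derandomized, since a deterministic algorithm needs $\Omega(nk)$ bits to produce even one edge of a graph with a cover of size $k$ (Corollary~\ref{cor:matching}). It also pays for the names of about $k^2$ edges. We instead keep a summary that \emph{tests} whether a proposed set is a cover, and we find the solution through such tests.

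\subsection{Parameterized Complexity}

Let $\vc(G)$ be the size of a minimum vertex cover of $G$, and $\nu(G)$ the size of a maximum matching.

\begin{definition}[$VC(k)$]
Given a graph $G$, return a vertex cover of size at most $k$ if there is one, and NO otherwise.
\end{definition}

Our algorithms in fact return a minimum cover whenever $\vc(G)\le k$. We use the kernel of Buss and Goldsmith~\cite{BG} in the following form.

\begin{definition}[Buss kernel]
A \emph{Buss kernel} of $(G,k)$ consists of a set $H$ of at most $k$ vertices, each with more than $k$ neighbors outside $H$, together with the list of all edges of $G-H$, of which there are $O(k^2)$.
\end{definition}

The covers of $G$ of size at most $k$ are exactly the sets $H\cup S$, where $S$ is a cover of $G-H$ of size at most $k-|H|$. Given the kernel, $VC(k)$ can therefore be solved in time $1.2738^k\poly(k,\log n)$~\cite{CKX}. Plain branching solves it in time $2^k\poly(k,\log n)$ with $O(k\log n)$ further bits.

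\subsection{Parameterized Streaming Algorithms: Our Results}

Following~\cite{CCHM}, we call a one-pass algorithm a \emph{parameterized streaming algorithm} (PSA) if it handles insertions only. It is a \emph{dynamic parameterized streaming algorithm} (DPSA) if it handles insertions and deletions with no promise. Our space bounds are in bits, and include random seeds and working memory. We assume $1\le k\le n/6$. For larger $k$ the adjacency matrix fits in $O(k^2)$ bits.

\paragraph{Deterministic Streaming.}
Our first result removes both the promise and the randomness from the main theorem of~\cite{CCHM}.

\begin{theorem}\label{thm:det}
There is an explicit deterministic DPSA for $VC(k)$ with $\tilde O(k^2)$ space and $\tilde O(1)$ worst-case update time. At any point of the stream, in time $\poly(k,\log n)$, it either outputs a Buss kernel or correctly reports that $\vc(G)>k$. A variant with update time $\tilde O(k^2)$ uses $O(k^2\log^3n)$ bits.
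\end{theorem}

Thus the $\Omega(nk)$ conjecture fails even for deterministic algorithms. The algorithm also remains correct against an adversary who sees its memory. For matchings, we get a separation between computing the size and producing the edges.

\begin{corollary}\label{cor:matching}
A deterministic DPSA can compute $\min\{\nu(G),k+1\}$ in $\tilde O(k^2)$ space. In contrast, a deterministic algorithm that returns an edge of $G$ whenever one exists needs $k(n-k)$ bits, even if $\vc(G)\le k$ at all times.
\end{corollary}

The second statement is a folklore observation (compare~\cite{NS}).

\paragraph{Randomized Streaming.}
With randomness we remove the logarithmic overhead entirely.

\begin{theorem}\label{thm:rand}
There is a randomized DPSA for $VC(k)$ that uses $O(k^2+k\log n)$ bits and succeeds with probability at least $1-1/(10k)$. Its update time is $\poly(k,\log n)$, and it extracts the answer in time $2^{O(k^2\log k)}+n\poly(k,\log n)$.
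\end{theorem}

This space bound is optimal by the next theorem. Its $\Omega(k^2)$ term is from~\cite{CCHM}, and the other terms follow by standard counting.

\begin{theorem}\label{thm:lower}
A PSA for $VC(k)$ needs $\Omega(k^2+k\log n)$ bits if it succeeds with probability $2/3$, and $\Omega(k^2\log(n/k))$ bits if it is deterministic.
\end{theorem}

\paragraph{The Deterministic Space Complexity.}
If running time is disregarded, the space in Theorem~\ref{thm:det} can be reduced further.

\begin{theorem}\label{thm:space}
There is a deterministic DPSA for $VC(k)$ that uses $O(k^2\log n\cdot\min\{k,\log n\})$ bits. For $k\ge\sqrt n$ there is one that uses $O(k^2\log(n/k))$ bits.
\end{theorem}

This is optimal for constant $k$ and for $k\ge\sqrt n$. In between, a gap of $O(\min\{k,\log n\})$ remains, which we have not closed.

\subsection{Related Work}

For insertion-only streams, deterministic algorithms with $O(k^2\log n)$ bits appear in~\cite{CCHM} and in the work of Fafianie and Kratsch~\cite{FK}. For dynamic streams the closest result is~\cite{CCE}. Chitnis and Cormode~\cite{CC} tabulate the known bounds. The only exact deterministic dynamic algorithm we know of is the $\tilde O(nk)$ one in~\cite{CCHM}, which recovers the whole graph. For $\alpha$-approximate vertex cover, Dark and Konrad~\cite{DK} count edges between groups of vertices deterministically, and Naidu and Shah~\cite{NS} reach the optimal randomized bound $O(n^2/\alpha^2)$.

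Several of our tools come from elsewhere. Two-sided matrix sketches were used for rank by Clarkson and Woodruff~\cite{CW}, and for matching size by Bury and Schwiegelshohn~\cite{BS}. Erasing whole rows and columns is the setting of crisscross codes~\cite{Roth}. Ganguly and Majumder~\cite{GM} showed that the sparsity of a nonnegative \emph{vector} can be tested deterministically in a stream. We also use search over dyadic intervals~\cite{CM}, iterative compression~\cite{RSV} (applied with many passes in~\cite{CC}), and Indyk's idea of building selectors from dispersers~\cite{Indyk}.

\paragraph{Outline.}
Section~\ref{sec:prelim} introduces the sketch that our algorithms share. Section~\ref{sec:det} contains the deterministic algorithm and the lower bounds. Section~\ref{sec:rand} proves Theorem~\ref{thm:rand}, and Section~\ref{sec:space} proves Theorem~\ref{thm:space}.

\section{Preliminaries}\label{sec:prelim}

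\paragraph{Streaming Model.}
The graph $G=(V,E)$ is simple, has vertex set $V=\{0,\dots,n-1\}$, and starts with no edges. An update inserts an absent edge or deletes a present one. The stream may have any length. For randomized algorithms, it is fixed independently of the random bits. We write $A$ for the adjacency matrix of $G$, $d_v$ for the degree of $v$, and $[t]$ for $\{1,\dots,t\}$.

\paragraph{Covers of a Matrix.}
A pair $(X,Y)$, consisting of a set of rows and a set of columns, \emph{covers} a matrix $M$ if every nonzero entry lies in a row of $X$ or a column of $Y$. Its \emph{size} is $|X|+|Y|$. Thus $S$ is a vertex cover of $G$ if and only if $(S,S)$ covers $A$. A \emph{matching} of $M$ is a set of nonzero entries in distinct rows and distinct columns. By K\"onig's theorem, a largest matching and a smallest cover have the same size.

\paragraph{Matrix Sketching.}
Let $M$ be a matrix over a finite field. Give each row $x$ a vector $\varphi(x)$ and each column $y$ a vector $\psi(y)$, called their \emph{labels}. We extend labels linearly, so that $\varphi(z)=\sum_xz[x]\varphi(x)$ for a vector $z$, and likewise for $\psi$.

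\begin{definition}[Sketch and test]
The \emph{sketch} of $M$ is $B=\sum_{x,y}M[x,y]\,\varphi(x)\psi(y)^{T}$. A pair $(X,Y)$ \emph{passes} if $f^TBg=0$ for every $f$ orthogonal to the labels of $X$ and every $g$ orthogonal to the labels of $Y$.
\end{definition}

Equivalently, $Bg\in\Span\varphi(X)$ for every such $g$. The sketch is linear in $M$, so it can be maintained under updates. The test can be carried out by Gaussian elimination. For $f$ and $g$ as in the definition,
\begin{equation}\label{eq:test}
f^TBg=\sum_{x\notin X,\;y\notin Y}M[x,y]\,\langle f,\varphi(x)\rangle\,\langle g,\psi(y)\rangle .
\end{equation}
So the outcome depends only on the uncovered entries, and \emph{every cover passes}. Our task will be to exclude pairs that pass without being covers.

\paragraph{Limited Randomness.}
Call a random bit string \emph{$s$-uniform} if every event determined by at most $s$ parities of its bits has at most twice the probability that it has for a uniform string. A $2^{-s}$-biased string is $s$-uniform, because $s'\le s$ independent parities take prescribed values with probability at most $2^{-s'}+2^{-s}$. A $2^{-s}$-biased string of length $N$ can be generated from a seed of $O(s+\log N)$ bits. Each of its bits is computable in polynomial time and linear space in the seed length~\cite{NN,AGHP}.

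\paragraph{Families with Random Labels.}
Let $q$ be a power of two. A \emph{family} consists of matrices $M_c$ over $\F_q$, with row set $V$ and column sets $J_c$. Each $M_c$ is sketched with its own row labels $\varphi_c$ of length $w$ and its own column labels $\psi_c$ of length $w_c\le w$. A pair $(X,Y)$ passes if $(X,Y\cap J_c)$ passes for every $c$.

The sketches occupy $\sigma=w\sum_cw_c\log q$ bits. We say that the labels are \emph{random} if all row labels are read from one $\sigma$-uniform string, and all column labels from a second, independent one. For a set $R$ of rows and a set $Y$ of columns, define the \emph{visible rank}
\[
\vr(R,Y)=\sum_c\Big(\text{rank of }\{\psi_c(M_c[u,\cdot]):u\in R\}\text{ modulo }\Span\psi_c(Y\cap J_c)\Big).
\]
It does not increase when $Y$ grows.

\begin{lemma}\label{lem:labels}
Fix a family and sets $R,X,Y$, and let the labels be random.
\begin{enumerate}
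\item[(a)] Suppose that for each $c$, some $t_c$ rows of $R$ are linearly independent in $M_c$ after the columns $Y$ are deleted. Suppose also that $t_c+|Y\cap J_c|\le w_c-\gamma$ whenever $t_c>0$. With $t=\sum_ct_c$, we have
\[
\Pr[\vr(R,Y)\le t/2]\le2^{t+1}q^{-\gamma t/2}.
\]
\item[(b)] Fix column labels for which $\vr(R,Y)\ge\rho$. If $R\cap X=\emptyset$ and $|X|\le w$, then $(X,Y)$ passes with probability at most $2q^{-(w-|X|)\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider only the $c$ with $t_c>0$, and first let the labels be uniform. The labels of $Y\cap J_c$ and the images of the chosen rows are then independent uniform vectors. Reveal the labels first, and then the images one at a time. Each image lies in the span of the earlier vectors for the same $c$ with conditional probability at most $q^{-\gamma}$. If $\vr(R,Y)\le t/2$, this happens at least $t/2$ times, which has probability at most $2^tq^{-\gamma t/2}$. The latter event is determined by at most $\sum_cw_c^2\log q\le\sigma$ parities. So using a $\sigma$-uniform string at most doubles the bound.

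(b) Rounding up, assume that $\rho$ is an integer. For $g$ orthogonal to $\psi_c(Y\cap J_c)$, let $z_g[u]=\langle g,\psi_c(M_c[u,\cdot])\rangle$. The sketch $B_c$ satisfies $B_cg=\varphi_c(z_g)$. The restrictions of the vectors $z_g$ to $R$ form a space whose dimension is the $c$-th term of $\vr(R,Y)$. Choose $\rho$ such vectors in total, with independent restrictions to $R$ for each $c$.

If $(X,Y)$ passes, then each chosen $z$ satisfies $\varphi_c(z-\lambda_z)=0$ for some $\lambda_z$ supported on $X$. There are $q^{|X|\rho}$ choices for these $\lambda_z$. For each choice, the vectors $z-\lambda_z$ with the same $c$ are independent, since $R\cap X=\emptyset$. The equations therefore prescribe $\rho w\log q\le\sigma$ independent parities, and they hold with probability at most $2q^{-w\rho}$.
\end{proof}

\section{Deterministic DPSA for $VC(k)$}\label{sec:det}

In this section we prove Theorem~\ref{thm:det}, Corollary~\ref{cor:matching} and Theorem~\ref{thm:lower}.

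\subsection{Outline}

A fixed sketch can miss uncovered edges, because many terms of~\eqref{eq:test} can cancel. We therefore sketch $A$ at every pair of resolutions, merging rows and merging columns along a binary tree. Edge counts are nonnegative, so merging never cancels an entry. At a coarsest pair of resolutions where a proposed cover fails, all uncovered entries lie in an $O(k)\times O(k)$ block, and there the sketch detects them. This gives a test with no error. We then walk down the tree, and use the test to maintain a cover of size $O(k)$.

\subsection{Notation and Data Structures}

By adding isolated vertices, assume that $n=2^\ell$. The \emph{cells} of level $i\le\ell$ are the integers $0,\dots,2^i-1$, and vertex $v$ lies in cell $\lfloor v/2^{\ell-i}\rfloor$. The \emph{children} of cell $x$ are the cells $2x$ and $2x+1$ of the next level. For a set $X$ of level-$i$ cells and $a\le i$, let $X_a$ be the set of their ancestors at level $a$.

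For $0\le i,j\le\ell$, let $A^{i,j}[x,y]$ be the number of ordered pairs $(u,v)$ with $uv\in E$, $u$ in the level-$i$ cell $x$, and $v$ in the level-$j$ cell $y$. Let $G_i$ be the graph on the level-$i$ cells in which $xy$ is an edge when $A^{i,i}[x,y]>0$. It may have loops, and a cover must contain every cell with a loop. We have $G_\ell=G$ and $\vc(G_i)\le\vc(G)$. The children of a cover of $G_i$ form a cover of $G_{i+1}$.

Fix a prime $p$ with $n^2<p<2n^2$. It is found before the stream starts, in time $\poly(n)$ and space $O(\log n)$. Let $r=20k$.

\begin{lemma}\label{lem:explicit}
There are explicit maps $\varphi:V\to\F_p^w$ under which any $r$ or fewer distinct elements have linearly independent labels, with either (i) $w=r$, or (ii) $w=\tilde O(r)$ and only $\tilde O(1)$ nonzero coordinates in each label, computable in time $\tilde O(1)$.
\end{lemma}

\begin{proof}
For (i), take the Vandermonde labels $(1,x,\dots,x^{r-1})$.

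For (ii), we use the dispersers of Ta-Shma, Umans and Zuckerman~\cite{TUZ}. For every power of two $K\le n$, they give a bipartite graph with left side $V$, left degree $D=\log^{O(1)}n$, and a right side $W$ of size at least $KD/\log^{O(1)}n$. Every set of $K$ left vertices has at least $|W|/2$ neighbors, and the neighbors of a left vertex are computable in time $\log^{O(1)}n$. In particular $|W|\le2KD$.

Take one such graph for each power of two $K\le\min\{r,n\}$. Give each right vertex a block of $b=\lceil4KD/|W|\rceil=\tilde O(1)$ coordinates. In this block, $\varphi(x)$ equals $(1,x,\dots,x^{b-1})$ if $x$ is adjacent to that right vertex, and is zero otherwise. The length and sparsity are as claimed.

Suppose that a linear dependency has support $T$ with $1\le|T|\le r$. Choose $K$ with $K\le|T|<2K$. Fewer than $2KD$ edges leave $T$, and they reach at least $|W|/2$ right vertices. So some right vertex has between $1$ and $b$ neighbors in $T$. Its block gives a dependency among at most $b$ distinct Vandermonde vectors of length $b$, which is impossible.
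\end{proof}

The algorithm stores the sketch of every $A^{i,j}$ over $\F_p$, using $\varphi$ for both rows and columns. This takes $O(w^2\log^3n)$ bits. An update adds or subtracts two outer products of labels in each of the $(\ell+1)^2$ sketches. The two choices in Lemma~\ref{lem:explicit} give the space and update bounds of Theorem~\ref{thm:det}.

\subsection{Testing a Cover}

\begin{lemma}\label{lem:test}
Let $X$ be a set of level-$i$ cells and $Y$ a set of level-$j$ cells, with $|X|,|Y|\le10k$. Then $(X,Y)$ covers $A^{i,j}$ if and only if $(X_a,Y_b)$ passes the sketch of $A^{a,b}$ for all $a\le i$ and $b\le j$.
\end{lemma}

\begin{proof}
If $(X,Y)$ covers $A^{i,j}$, then $(X_a,Y_b)$ covers $A^{a,b}$, and so it passes.

Otherwise, choose $a\le i$ and $b\le j$ with $a+b$ minimum such that $(X_a,Y_b)$ does not cover $A^{a,b}$. Let $P$ be the set of children of $X_{a-1}$, or $P=\{0\}$ if $a=0$. Define $Q$ from $Y$ and $b$ in the same way. Then $X_a\subseteq P$, $Y_b\subseteq Q$ and $|P|,|Q|\le r$.

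We claim that every uncovered nonzero entry $(x,y)$ of $A^{a,b}$ lies in $P\times Q$. If $x\notin P$, then $a\ge1$ and the parent $x'$ of $x$ is not in $X_{a-1}$. By nonnegativity, $A^{a-1,b}[x',y]\ge A^{a,b}[x,y]>0$. This contradicts the minimality of $a+b$. The argument for $y$ is the same.

Fix an uncovered nonzero entry $(x_0,y_0)$. The labels of $P$ are independent, so some $f$ has inner product $1$ with $\varphi(x_0)$ and $0$ with the other labels of $P$. Choose $g$ in the same way for $y_0$ and $Q$. By~\eqref{eq:test} and the claim, the sketch $B$ of $A^{a,b}$ satisfies $f^TBg=A^{a,b}[x_0,y_0]$. This integer lies between $1$ and $n^2<p$, so $(X_a,Y_b)$ does not pass.
\end{proof}

We can thus decide whether such a pair covers $A^{i,j}$, in time $\poly(k,\log n)$ and within the space bound. We call this a \emph{query}.

\subsection{Compressing a Cover}

\begin{lemma}\label{lem:compress}
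Let $U$ be a cover of $G_i$ with $1\le|U|\le4k$. Let $H$ be the set of cells of $U$ that have more than $k$ neighbors outside $U$. Then $H$ and all edges of $G_i-H$ can be found with $O(k^2\log n)$ queries, and there are $O(k^2)$ such edges.
\end{lemma}

\begin{proof}
For $u\in U$, let $N(u)$ be its set of neighbors in $G_i$ outside $U$. Fix $u$ and put $Z=U\cup N(u)$. We compute the ancestor sets $Z_0=\{0\},Z_1,\dots,Z_i=Z$ in turn. If some $|Z_j|$ exceeds $|U|+k$, then so does $|Z|$, and we stop with $u\in H$. If this never happens, then $u\notin H$ and we learn $N(u)$.

Suppose that $Z_{j-1}$ is known and has at most $5k$ cells, and let $Q$ be the set of their children. Then $U_j\subseteq Z_j\subseteq Q$ and $|Q|\le10k$. We claim that for $y\in Q\setminus U_j$,
\[
y\in Z_j\iff(U\setminus\{u\},\;Q\setminus\{y\})\text{ does not cover }A^{i,j}.
\]
If $y\in Z_j$, then $(u,y)$ is an uncovered nonzero entry. Conversely, let $(x,y')$ be an uncovered nonzero entry. It comes from an edge $xz$ of $G_i$, where $y'$ is the level-$j$ ancestor of $z$. Since $U_j\subseteq Q\setminus\{y\}$, we have $z\notin U$. Hence $x\in U$, and so $x=u$. Then $y'\in Z_j\subseteq Q$, which forces $y'=y$. This proves the claim, so $O(k)$ queries determine $Z_j$.

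It remains to find the edges inside $U\setminus H$. Let $u,u'\in U\setminus H$, possibly equal. Then $uu'$ is an edge of $G_i$ if and only if
\[
\big((U\setminus\{u\})\cup N(u'),\;(U\setminus\{u'\})\cup N(u)\big)
\]
does not cover $A^{i,i}$. Indeed, the position $(u,u')$ is uncovered. Any uncovered nonzero entry $(x,y)$ has $x\in U$ or $y\in U$. If $x\in U$, then $x=u$. Since $y\notin N(u)$, we get $y\in U$, and so $y=u'$. The other case is symmetric.

Every edge of $G_i-H$ has an endpoint in $U\setminus H$, so we have found them all. There are at most $|U|^2+k|U|$ of them.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:det}}

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\underline{\textbf{ExtractKernel}}\\[2pt]
Set $U=\{0\}$. For $i=0,\dots,\ell$:
\begin{enumerate}
\item Find $H$ and $G_i-H$ from $U$ by Lemma~\ref{lem:compress}.
\item Choose a maximal set $\mathcal M$ of pairwise disjoint edges of $G_i-H$, loops included.
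\item If $|H|+|\mathcal M|>k$, return NO. If $|H|+|\mathcal M|=0$, return the empty kernel.
\item If $i=\ell$, return $H$ and the edges of $G-H$. Otherwise let $U$ be the set of children of $H\cup V(\mathcal M)$.
\end{enumerate}}}
\end{center}

The invariant is that round $i$ starts with a cover $U$ of $G_i$ of size between $1$ and $4k$. It holds for $i=0$. It is preserved because in Step~4, $H\cup V(\mathcal M)$ is a nonempty cover of $G_i$ of size at most $2k$.

A cover of $G_i$ of size at most $k$ contains $H$ and a further cell for each edge of $\mathcal M$. So the answer NO implies $\vc(G)\ge\vc(G_i)>k$. If $H$ and $\mathcal M$ are both empty, then $G$ has no edges. The output in Step~4 is a Buss kernel by Lemma~\ref{lem:compress}. The procedure makes $O(k^2\log^2n)$ queries and stores $O(k^2\log n)$ additional bits. \qed

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
Run the algorithm with parameter $2k$; its analysis did not use the bound $k\le n/6$. If it answers NO, then $\nu(G)\ge\vc(G)/2>k$. Otherwise we have $\nu(G)\le|H|+\nu(G-H)$. Start with a maximum matching of $G-H$. While the matching has at most $k$ edges, any unmatched vertex of $H$ has an unmatched neighbor outside $H$, and we can add that edge. Hence $\min\{\nu(G),k+1\}=\min\{|H|+\nu(G-H),k+1\}$.

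For the second statement, repeatedly ask for an edge and delete it. This reconstructs $G$ from the memory state. So the $2^{k(n-k)}$ subgraphs of $K_{k,n-k}$ lead to distinct states.
\end{proof}

\subsection{Lower Bounds for $VC(k)$}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $a=\lceil k/2\rceil$ and $b=k-a+1$. Set aside centers $c_1,\dots,c_a$ and $k+1$ auxiliary vertices. The other vertices, of which there are $n'\ge n/2$, are \emph{leaves}. To \emph{force} a set $S$ of $k$ centers and leaves, we join each of its vertices to all auxiliary vertices. Afterwards $S$ is the only possible cover of size at most $k$.

Suppose that the stream first joins each $c_i$ to a set $N_i$ of leaves. It then forces $\{c_j:j\ne i\}\cup T$, for some $i$ and some set $T$ of $b$ leaves. A cover of size at most $k$ exists if and only if $N_i\subseteq T$.

A deterministic algorithm must therefore reach different states for any two different choices of $b$-element sets $N_1,\dots,N_a$. This takes $a\log\binom{n'}b\ge ab\log(n/(2k))=\Omega(k^2\log(n/k))$ bits.

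For randomized algorithms, let the $N_i$ be arbitrary subsets of $b+1$ fixed leaves, and let $T$ omit one of these leaves. The answer reveals any chosen one of $a(b+1)$ bits. The one-way randomized communication complexity of this \textsc{Index} problem is linear~\cite{KNR}, which gives $\Omega(k^2)$ as in~\cite{CCHM}.

Finally, force a uniformly random set of $k$ leaves in the empty graph. For some fixing of its random bits, the algorithm has at least $\frac23\binom{n'}k$ distinct outputs. So it uses $\Omega(k\log(n/k))$ bits. The theorem follows since $k\log n\le k\log(n/k)+k^2$.
\end{proof}

\section{Space-Optimal Randomized DPSA for $VC(k)$}\label{sec:rand}

In this section we prove Theorem~\ref{thm:rand}. The algorithm returns a minimum cover, so we may increase $k$ by a constant factor. We assume that $k$ is a power of four and exceeds a large absolute constant. It then suffices to fail with probability $O(k^{-2})$. Let $L=k+\lceil\log n\rceil$, so that our space budget is $O(kL)$.

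\subsection{Outline}

A binary sketch of $O(k^2)$ bits tests one set with error $2^{-\Theta(k)}$. This is too weak for all $\binom nk$ candidates, but it is enough for the subsets of a list of $2k$ vertices. So the main task is to find such a list that contains a minimum cover.

We obtain the list from the minimum covers of the matrix $A$. A candidate of minimum size that uses $f$ rows or columns outside a maximum matching must leave $f$ entries of that matching uncovered. There are about $2^{O(k)}n^f$ such candidates. We design a family in which these $f$ entries always give visible rank $\Omega(f)$, and this pays for the union bound. Random weights from a large field would be the natural way to create rank, but they cost a factor $\log k$ in space. Over $\F_2$ we use a random mask when the uncovered entries lie in a dense submatrix, and random colorings of the columns when they lie in a sparse one.

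\subsection{Notation and Data Structures}

Let $J=[k^6]\times\{0,1\}$. We read each of the following objects from its own $(4k^2)$-uniform string:
\begin{itemize}
\item maps $h:V\to[k^6]$ and $\xi:V\to\{0,1\}$, which define $\pi(v)=(h(v),\xi(v))\in J$;
\item a mask $\omega:V\times J\to\{0,1\}$;
\item $200$ colorings $\chi_1,\dots,\chi_{200}:J\to[\sqrt k]$.
\end{itemize}
Let $M$ be the $V\times J$ matrix over $\F_2$ given by $M[u,y]=\sum_{v:\pi(v)=y}A[u,v]$. We maintain two structures, with independent random labels.

\paragraph{The List Sketch.}
This is a family over $\F_2$ with row labels of length $200L$. One member is the masked matrix with entries $\omega(u,y)M[u,y]$, with column labels of length $5k$. For each coloring and each color there is one more member. It is the restriction of $M$ to the columns of that color, with column labels of length $73\sqrt k$. Every cover of $M$ passes.

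\paragraph{The Filter Sketch.}
This is a sketch of $A$ over $\F_2$, with row and column labels of length $8k$.

\medskip
The column labels of the list sketch have total length $5k+200\cdot73k=O(k)$. Hence all sketches and seeds take $O(kL)$ bits. Every sketch is linear in $A$, and an update takes time $\poly(k,\log n)$.

\paragraph{The Target Set.}
Until Section~\ref{sec:finish}, assume that $\vc(G)\le k$. Let $(X,Y)$ be a minimum cover of $A$, and let $\mu\le2k$ be its size. Put $X^*=X\cup Y$ and $Y^*=X\cap Y$. The theorem of Nemhauser and Trotter~\cite{NT} states that some minimum vertex cover of $G$ is contained in $X^*$.

The pair $(X^*,Y^*)$ is also a cover of $A$ of size $\mu$. Indeed, suppose that $uv\in E$ and $u\notin X^*$. Then the entry $(u,v)$ gives $v\in Y$, and the entry $(v,u)$ gives $v\in X$. It follows that $(X^*,\pi(Y^*))$ is a cover of $M$ of size at most $\mu$.

\subsection{Hashing the Columns}

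\begin{lemma}\label{lem:hash}
With probability $1-O(k^{-2})$, the matrix $M$ has a matching of size $\mu$.
\end{lemma}

\begin{proof}
Fix a matching of $A$ of size $\mu$. Call a row of this matching \emph{light} if it has at most $8k$ nonzero entries, and \emph{heavy} otherwise. Mark the columns of all nonzero entries of each light row, and of $8k$ nonzero entries of each heavy row. At most $16k^2$ columns are marked, so $h$ is injective on them with probability $1-O(k^{-2})$. Fix such an $h$.

If a light row $u$ is matched to $v$, then $M[u,\pi(v)]=1$, and these columns $\pi(v)$ are distinct. For a heavy row $u$, consider the $8k$ entries $M[u,(h(v),1)]$, where $v$ is marked for $u$. They are parities of disjoint nonempty sets of bits of $\xi$. By Hoeffding's inequality, fewer than $2k$ of them are nonzero with probability at most $2e^{-k}$. If no heavy row fails in this way, we can match the heavy rows greedily, since $\mu\le2k$.
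\end{proof}

Fix such a $\pi$, and a matching $(u_1,y_1),\dots,(u_\mu,y_\mu)$ of $M$. All other rows and columns are called \emph{unmatched}.

\subsection{Uncovered Entries Have Large Visible Rank}

For $T\subseteq[\mu]$ and a set $F$ of unmatched columns, let
\[
R_T=\{u_i:i\in T\},\qquad Y_{T,F}=F\cup\{y_i:i\in[\mu]\setminus T\}.
\]

\begin{lemma}\label{lem:rank}
With probability $1-O(k^{-2})$ over the mask, the colorings and the column labels, the list sketch satisfies $\vr(R_T,Y_{T,F})\ge|T|/32$ for all $T$ and $F$ with $|F|\le|T|$.
\end{lemma}

\begin{proof}
Call the colorings \emph{balanced} if every color class of each of them contains at most $4\sqrt k$ of the columns $y_i$. By a Chernoff bound, this fails with probability $2^{-\Omega(\sqrt k)}$.

For $t\ge1$, there are at most $(2k)^t(2k^6+1)^t\le k^{8t}$ pairs $(T,F)$ with $|F|\le|T|=t$. Fix one, and write $Y=Y_{T,F}$. It suffices to bound by $2k^{-10t}$ the probability that the colorings are balanced and $\vr(R_T,Y)<t/32$.

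We show below that, outside an event of probability $k^{-10t}$ over the mask and colorings, balance implies the hypothesis of Lemma~\ref{lem:labels}(a), with $\gamma=\sqrt k$ and $t^*\ge t/16$ rows in total. That lemma then gives visible rank more than $t/32$, except with probability $2^{t^*+1}2^{-\sqrt k\,t^*/2}\le k^{-10t}$.

Let $K$ be the $T\times T$ matrix with $K[i,j]=M[u_i,y_j]$. Its diagonal entries are $1$, and its columns lie outside $Y$. Let $D=11\log k$.

\medskip\noindent
\emph{Dense case: for every $T'\subseteq T$ with $|T'|\ge t/2$, the submatrix $K[T',T']$ has at least $Dt$ ones.}
Let $K'$ be the masked version of $K$, and suppose that it has rank $\tau\le t/4$. Choose a nonsingular $\tau\times\tau$ submatrix, with rows $I$ and columns $I'$ (both empty if $\tau=0$). The entries of $K'$ in the rows $I$ and in the columns $I'$ determine all the others. In particular they determine $K'[T',T']$ for $T'=T\setminus(I\cup I')$. This prescribes at least $Dt$ further bits of the mask.

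There are at most $4^t$ choices of $(I,I')$, and $K'$ depends on at most $4k^2$ bits. So $K'$ has rank at most $t/4$ with probability at most $2\cdot4^t2^{-Dt}\le k^{-10t}$. Otherwise the masked matrix has more than $t/4$ rows in $R_T$ that are independent outside $Y$. Since $t+|Y|\le4k\le5k-\sqrt k$, the hypothesis holds.

\medskip\noindent
\emph{Sparse case: for some $T'\subseteq T$ with $|T'|\ge t/2$, the submatrix $K[T',T']$ has fewer than $Dt$ ones.}
Discard the indices whose row has more than $4D$ ones in this submatrix. This leaves a set $T''$ of size $s\ge t/4$. Given a coloring, call $i\in T''$ \emph{clean} if there is no $j\in T''$ with $j<i$ and $K[i,j]=1$ such that $y_j$ has the same color as $y_i$.

Reveal uniform colors in increasing order of the index. Each index fails to be clean with conditional probability at most $4D/\sqrt k$. So for one of our colorings, the probability that at least $s/2$ indices fail is at most
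\[
2\cdot2^s\,(4D/\sqrt k)^{s/2}\le k^{-s/5}\le k^{-t/20}.
\]
The $200$ colorings are independent. Except with probability $k^{-10t}$, one of them therefore has at least $t/8$ clean indices. Fix this coloring, and assume balance.

Call a color \emph{crowded} if more than $64\sqrt k$ columns of $F$ have it. There are at most $t/(64\sqrt k)$ crowded colors, and together they contain at most $t/16$ of the columns $y_i$. So at least $t/16$ clean indices have uncrowded colors.

The clean indices of one color induce a triangular submatrix of $K$ with unit diagonal. Their rows are thus independent outside $Y$ in the member for that color. For an uncrowded color there are at most $4\sqrt k$ such rows and at most $68\sqrt k$ columns of $Y$. The labels have length $73\sqrt k$, so the hypothesis holds.
\end{proof}

\subsection{Extracting the List}

\begin{lemma}\label{lem:list}
Assume the conclusion of Lemma~\ref{lem:rank}. With probability at least $1-4\cdot2^{-L}$ over the row labels, no pair of size at most $\mu$ that contains an unmatched row or column passes the list sketch.
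\end{lemma}

\begin{proof}
Let $(X,Y)$ have size at most $\mu$ and exactly $f\ge1$ unmatched rows and columns. It contains at most $\mu-f$ matched ones. So there is a set $T$ of $f$ indices $i$ with $u_i\notin X$ and $y_i\notin Y$. Let $F$ be the set of unmatched columns in $Y$. Then $|F|\le f$ and $Y\subseteq Y_{T,F}$, so $\vr(R_T,Y)\ge f/32$.

By Lemma~\ref{lem:labels}(b), the pair passes with probability at most $2\cdot2^{-(200L-2k)f/32}\le2\cdot2^{-6Lf}$. The number of pairs with a given $f$ is at most $2^{4k}(n+2k^6)^f\le2^{5Lf}$. Summing over $f\ge1$ proves the lemma.
\end{proof}

The algorithm does not know $\mu$, so it proceeds as follows.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\underline{\textbf{ExtractCover}}
\begin{enumerate}
\item For $0\le s\le2k$, let $U_s$ be the union of the sets $X$ over all pairs $(X,Y)$ of size at most $s$ that pass the list sketch. Let $U=U_s$ for the largest $s\le2k$ with $|U_s|\le2k$.
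\item Return a smallest $S\subseteq U$ such that $|S|\le k$ and $(S,S)$ passes the filter sketch. If there is none, return NO.
\end{enumerate}}}
\end{center}

We enumerate the pairs one at a time, and abandon $U_s$ as soon as it has more than $2k$ elements. The working space is therefore $O(kL)$.

\subsection{Completing the Proof of Theorem~\ref{thm:rand}}\label{sec:finish}

\paragraph{Correctness.}
Suppose that $\vc(G)\le k$. By Lemmas~\ref{lem:hash}, \ref{lem:rank} and~\ref{lem:list}, with probability $1-O(k^{-2})$ we have $U_\mu\subseteq\{u_1,\dots,u_\mu\}$. The sets $U_s$ increase with $s$, so in this case $U\supseteq U_\mu$. The cover $(X^*,\pi(Y^*))$ passes, so $X^*\subseteq U_\mu$. Thus $U$ contains a minimum vertex cover of $G$.

Now let $G$ be arbitrary. The list $U$ is independent of the labels of the filter sketch. If $|S|\le k$ and $S$ is not a vertex cover, then some row of $A$ outside $S$ is nonzero outside the columns $S$. Apply Lemma~\ref{lem:labels} with $t=\rho=1$ and $\gamma=6k$. The pair $(S,S)$ passes with probability at most $4\cdot2^{-3k}+2\cdot2^{-7k}$. There are at most $2^{2k}$ subsets of $U$, so with probability $1-O(2^{-k})$ exactly the covers among them pass in Step~2. This proves correctness both when $\vc(G)\le k$ and when $\vc(G)>k$.

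\paragraph{Extraction Time.}
The procedure takes time $(nk)^{O(k)}$, which is $2^{O(k^2\log k)}$ if $\log n\le k\log k$. If $\log n>k\log k$, we can afford a large field, and we replace the list sketch and Step~1 by the following.

Let $q=k^4$. Multiply each entry of $A$ by its own element of $\F_q$, read from a $(4k^2\log q)$-uniform string, and call the result $M'$. Keep a sketch $B$ of $M'$ with random column labels of length $4k$ and random row labels of length $w=4k+\lceil\log_qn\rceil$. This takes $O(k^2\log k+k\log n)=O(k\log n)$ bits. Let $U$ be the set of vertices whose row label lies in the column space of $B$, or the empty set if there are more than $2k$ of them. A scan of $V$ finds $U$ in time $n\poly(k,\log n)$.

We check that $X^*\subseteq U$ with probability $1-O(k^{-2})$ when $\vc(G)\le k$. Since $(X^*,Y^*)$ is a minimum cover, a maximum matching of $A$ matches the rows $X^*$ to columns outside $Y^*$. These columns vanish outside the rows $X^*$. The determinant of the resulting square block of $M'$ is a nonzero polynomial of degree at most $2k$ in the multipliers. By the Schwartz--Zippel lemma it vanishes with probability at most $4k/q$. Otherwise, the column space $C$ of $M'$ contains the unit vector $e_u$ for every $u\in X^*$.

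We have $\dim C\le2k$. The images under $\psi$ of a row basis of $M'$ are independent, except with probability $4kq^{-2k}$. In that case the column space of $B$ is $\varphi(C)$, which contains $\varphi(u)$ for all $u\in X^*$. At most $2k$ vertices $u$ have $e_u\in C$. Every other vertex has $\varphi(u)\in\varphi(C)$ with probability at most $2q^{2k-w}\le2q^{-2k}/n$. A union bound completes the proof. \qed

\section{Deterministic DPSA for $VC(k)$ in Less Space}\label{sec:space}

In this section we prove Theorem~\ref{thm:space}. It suffices to maintain a summary that decides, for every set $S$ of at most $k$ vertices, whether $S$ is a cover. We call such a summary a \emph{tester}. The algorithm then tries all sets $S$. The next three lemmas give the three bounds in the theorem.

\begin{lemma}
There is a deterministic tester that uses $O(k^3\log n)$ bits.
\end{lemma}

\begin{proof}
Store the integers $\sum_{u,v}A[u,v]u^sv^t$ for $0\le s,t\le2k$. Each has $O(k\log n)$ bits. With $f(x)=\prod_{a\in S}(x-a)^2$, they determine $\sum_{u,v}A[u,v]f(u)f(v)$. All terms are nonnegative, so this sum is zero exactly when $S$ is a cover.
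\end{proof}

We state the second construction for hypergraphs, since the proof is no longer. There a cover is a set that meets every edge.

\begin{lemma}\label{lem:hyper}
For every constant $d\ge2$, there is a deterministic tester for dynamic streams of $d$-uniform hypergraphs that uses $O(k^d\log^2n)$ bits.
\end{lemma}

\begin{proof}
We use two checks. Every cover satisfies both, and we show that every other set fails one.

\emph{At least $k$ uncovered edges.}
Let $\rho$ be the largest power of two that is at most $1/(2(d+1)k)$. Let $T\subseteq V$ contain each vertex with probability $\rho$, with $(d+1)$-wise independence. Such a set has a description of $O(\log n)$ bits. Fix $S$, and a set $F$ of $k$ edges disjoint from $S$. For each $e\in F$,
\[
\Pr[\,T\cap(S\cup V(F))=e\,]\ge\rho^d-(d+1)k\rho^{d+1}\ge\rho^d/2 .
\]
These $k$ events are disjoint. So with probability $\Omega(k^{1-d})$, the set $T$ avoids $S$ and contains an edge of $F$.

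There are $n^{O(k)}$ pairs $(S,F)$. Hence some collection of $O(k^d\log n)$ sets $T$ contains a suitable set for every pair. We find one by exhaustive search before the stream starts, within the space bound. During the stream we count the edges inside each $T$. The first check is that every $T$ disjoint from $S$ has count zero.

\emph{Between $1$ and $k-1$ uncovered edges.}
Write each edge as $v_1<\dots<v_d$. Modulo a prime between $n$ and $2n$, store the sums $\sum_{e\in E}v_1^{s_1}\cdots v_d^{s_d}$ for $0\le s_j<(d+1)k$. The second check is that $\sum_{e\in E}f_1(v_1)\cdots f_d(v_d)=0$ for all polynomials $f_j$ of degree less than $(d+1)k$ that vanish on $S$.

Let $P$ consist of $S$ and the vertices of the uncovered edges, so that $|P|\le(d+1)k$. Fix an uncovered edge. Let $f_j$ equal $1$ at its $j$-th vertex and $0$ on the rest of $P$. The sum is then $1$, and the check fails.
\end{proof}

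\begin{lemma}
For $\sqrt n\le k\le n/6$, there is a deterministic tester that uses $O(k^2\log(n/k))$ bits.
\end{lemma}

\begin{proof}
Store all degrees, which takes $O(n\log n)=O(k^2\log(n/k))$ bits. Also store a sketch of $A$ over $\F_q$ with labels of length $4k$. Here $q$ is the least power of two above $(n/k)^C$, for a large constant $C$. Accept $S$ if it contains every vertex of degree more than $k$, if $\sum_{v\in S}d_v\ge|E|$, and if $(S,S)$ passes. Every cover of size at most $k$ is accepted.

Suppose that $S$ is not a cover but meets the first two conditions. Then $F=G-S$ has at least one edge and maximum degree at most $k$. It has $|E|-\sum_{v\in S}d_v+|E(G[S])|\le k^2$ edges. By~\eqref{eq:test}, the outcome of the test depends only on $S$ and $F$. We show that some choice of labels rejects all such pairs $(S,F)$ at once.

Let $t\ge1$ be the smaller of $k$ and the rank over $\F_q$ of the adjacency matrix of $F$. Apply Lemma~\ref{lem:labels} with $\gamma=2k$ and $\rho=t/2$. With random labels, $(S,S)$ passes with probability at most
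\[
2^{t+1}q^{-kt}+2q^{-3kt/2}\le2^{t+2}q^{-kt}.
\]
Next we count the pairs with a given $t$. There are at most $(en/k)^k$ sets $S$. If $t=k$, there are at most $(en^2/k^2)^{k^2}$ graphs $F$. If $t<k$, we use the fact that a symmetric matrix $N$ with row basis $I$ equals $N[I,\cdot]^TN[I,I]^{-1}N[I,\cdot]$. So $F$ is determined by $t$ vertices and their neighborhoods, which gives at most $(n(en/k)^k)^t$ graphs. In both cases there are $(n/k)^{O(kt)}$ pairs.

For large $C$, the failure probabilities sum to less than $1$. So some seeds of $O(k^2\log q)$ bits work for all pairs. We find them by exhaustive search before the stream starts. The search fits in the space bound, because the sorted edge list of $F$ can be stored by its gaps in $O(k^2\log(n/k))$ bits.
\end{proof}

\section{Concluding Remarks}

For randomized algorithms, deletions change the space complexity of $VC(k)$ by at most a constant factor. For deterministic algorithms, they change it by at most a logarithmic factor.

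\paragraph{The Remaining Gap.}
We do not know whether a deterministic DPSA can use $O(k^2\log(n/k))$ bits for every $k$. It is also open whether the space bound of Theorem~\ref{thm:rand} can be combined with the update and extraction times of Theorem~\ref{thm:det}.

\paragraph{Other Problems.}
Lemma~\ref{lem:hyper} gives a deterministic DPSA for $d$-Hitting Set with $O(k^d\log^2n)$ bits, though with exhaustive search. This matches the randomized upper bound and the lower bound of~\cite{CCE} up to logarithmic factors. It would be interesting to know which other kernels can be computed deterministically in the presence of deletions.

\end{document}
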